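\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=cyan]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\ov}{\overline}
\newcommand{\tC}{\widetilde{C}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
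\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\av}{av}

\title[The Franchetta property for abelian fourfolds and fivefolds]
{The Franchetta property for principally polarized abelian fourfolds and fivefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Franchetta problem for abelian varieties asks whether every cycle on the universal principally polarized abelian variety restricts on each fibre to a polynomial in the theta divisor. We prove that it does, in every codimension, for abelian varieties of dimension $3$, $4$ and $5$. The proof combines the unirationality of the universal family with conic bundle models and the tetragonal construction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All fields contain $\CC$, and all Chow groups and Picard groups have rational coefficients. Let $\cA_g$ be the moduli stack of principally polarized abelian varieties of dimension $g$, and let $\cX_g\to\cA_g$ be the universal family. Each fibre $A$ carries a canonical class $\theta\in\CH^1(A)$, the class of any symmetric theta divisor.

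The classical Franchetta theorem says that the canonical class generates the Picard group of the generic curve \cite{AC}. O'Grady proposed a version for zero-cycles on K3 surfaces \cite{OG}. Fu--Laterveer--Vial extended it to cycles of all codimensions on hyper-K\"ahler varieties \cite{FLV}. For abelian varieties the problem reads as follows.

\begin{question}[Franchetta problem]
\label{q:franchetta}
Let $\alpha\in\CH^p(\cX_g)$. Is the restriction of $\alpha$ to every fibre $A$ a multiple of $\theta^p$ in $\CH^p(A)$?
\end{question}

For $p=1$ the answer is affirmative. This follows from Silverberg's finiteness theorem for the Mordell--Weil group of the generic abelian variety \cite{Sil}, and Fringuelli--Pirisi proved an integral refinement \cite{FP}. For $g\le3$ the general fibre is a Jacobian, so the question can be studied on moduli spaces of pointed curves. For $g\ge4$ we know of no earlier answer in any codimension $2\le p\le g$. Our result is the following.

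\begin{theorem}
\label{thm:main}
Let $3\le g\le5$. Then Question \ref{q:franchetta} has an affirmative answer for every $p$. Equivalently, the Chow ring of the generic fibre of $\cX_g\to\cA_g$ is $\QQ[\theta]/(\theta^{g+1})$.
\end{theorem}

Thus every multisection of $\cX_g$ cuts out a multiple of the origin in $\CH_0(A)$. For another example, a general principally polarized abelian fivefold is a Prym variety in $27$ ways \cite{DS}, and the sum of the corresponding curves is defined over the generic point of $\cA_5$.

\begin{corollary}
On a general principally polarized abelian fivefold $A$, the sum of the $27$ symmetric Abel--Prym curves equals $54\,\theta^4/4!$ in $\CH_1(A)$.
\end{corollary}

\begin{remark}
Our proof uses rational parametrizations of $\cA_g$. These do not exist for $g\ge6$; see \cite{DSS} for the last case $g=6$. We do not settle Question \ref{q:franchetta} in that range.
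\end{remark}

The Fourier transform reduces Theorem \ref{thm:main} to two pieces of the Beauville decomposition, of weights two and four. Weight two is governed by codimension two cycles. We treat it with Lu's extension \cite{Lu} of a theorem of Bloch--Srinivas \cite{BS} to open varieties. Weight four also contains one-cycles and zero-cycles, which that theorem does not reach. Here we write the generic abelian variety as the intermediate Jacobian of a conic bundle moving in a linear system. A stratification argument in the style of \cite{PSY,FLV} gives finitely many generators over the function field of that system. We then show that only powers of $\theta$ survive averaging over a finite group.

Section \ref{sec:two} treats weight two. Section \ref{sec:prym} proves relations among cycles on Prym varieties, and Section \ref{sec:generators} constructs the generators. Section \ref{sec:proof} carries out the averaging and proves Theorem \ref{thm:main}.

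\section{A result on cycles of weight two}
\label{sec:two}

We first recall some facts from \cite{Bea86,Kun93,Kun94}. Let $(A,\theta)$ be principally polarized of dimension $g$ over a field $K$. Let $P_k(K)\subset\CH(A)$ be the subspace of \emph{weight} $k$, on which $[n]_*$ acts as $n^k$. Let $P_{k,d}(K)$ be its part of dimension $d$.

\textbf{Convention.} On an abelian variety, juxtaposition and powers of classes other than $\theta$ denote the Pontryagin product. Intersection with $\theta$ is written $\theta\cdot\alpha$.

The Pontryagin product adds weights and dimensions. We have $P_0(K)=\QQ[0]$ and $P_1(K)=A(K)_\QQ$, and the class of a point $b$ is $\sum_j b^j/j!$. The Fourier transform preserves the span of the powers of $\theta$ and exchanges the weights $k$ and $2g-k$. It identifies $P_{k,d}(K)$ with the subspace of $\CH^{k-d}(A)$ on which $[n]^*$ acts as $n^k$. In particular,
\begin{equation}
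\label{eq:range}
P_{k,d}(K)=0\qquad\text{if }k>g+d.
\end{equation}
Put $\lambda=\theta^{g-1}/(g-1)!$ and $W(K)=P_{2,0}(K)$. Each $\lambda^j$ is a multiple of $\theta^{g-j}$, and the $\mathfrak{sl}_2$-relations give
\begin{equation}
\label{eq:sl2}
\theta\cdot(\lambda w)=(g-2)w\qquad\text{for }w\in W(K).
\end{equation}

Let $F$ be the function field of the coarse moduli space of $\cA_g$. Suppose that $K\supset F$ and that the moduli point of $A$ is the generic point. Then $\End(A_{\ov K})=\ZZ$ and $P_2(K)=\QQ\lambda\oplus W(K)$. The quotient $A/{\pm1}$ descends to a variety over $F$, whose Chow ring is that of the generic fibre of $\cX_g\to\cA_g$. Therefore $P_k(K)$ is defined, for even $k$, over every extension $K$ of $F$, including $F$ itself. The map $P_k(F)\to P_k(K)$ is injective. The group $\Aut(K/F)$ acts compatibly with the operations above, and if $K/F$ is finite Galois, then its invariants are $P_k(F)$.

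\begin{proposition}
\label{prop:two}
If $3\le g\le5$, then $W(F)=0$.
\end{proposition}

\begin{proof}
We use \cite[Proposition 2.2]{Lu}: if $T$ is smooth, quasi-projective and rationally connected, and $\Gr^W_3H^3(T,\QQ)=0$, then $\CH^2(T)\to H^4(T,\QQ)$ is injective.

By the Fourier transform, we must show that a codimension two class $\alpha$ on the generic fibre with $[2]^*\alpha=4\alpha$ is zero. Extend $\alpha$ to $\cX_g$ and apply $-([2]^*-1)([2]^*-16)/36$. We obtain an extension whose cohomology class lies in the summand $H^2(\cA_g,R^2)$ of $H^4(\cX_g,\QQ)$, where $R^j$ is the $j$-th direct image of $\QQ$.

The systems $R^j$ with $j$ odd have no cohomology, because of the automorphism $-1$. The primitive part of $R^2$ has no cohomology in degrees less than $g$. Moreover $H^1(\cA_g,\QQ)=H^3(\cA_g,\QQ)=0$, and $H^2(\cA_g,\QQ)$ is spanned by the first Chern class of the Hodge bundle. For these facts see \cite{Bor,Tsh}, and \cite{Hai} for $g=3$. Hence $H^3(\cX_g,\QQ)=0$, and the class of $\alpha$ vanishes over a dense open substack $U\subset\cA_g$. We may assume that all automorphism groups on $U$ equal $\{\pm1\}$.

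Remove the $2$-torsion from $\cX_g|_U$. What remains is a smooth quasi-projective variety $T$. It is unirational: this is classical for $g=3$, and is proved in \cite{Ver} for $g=4$ and in \cite{FV} for $g=5$. The group $\Gr^W_3H^3(T,\QQ)$ is a quotient of $H^3(\cX_g,\QQ)=0$. So $\alpha|_T=0$. The $2$-torsion has codimension at least $3$, so $\alpha$ vanishes over $U$.
\end{proof}

A class vanishing on the generic fibre vanishes on every fibre, by specialization. The Fourier transform reduces us to even weights $k\le g$. Thus Theorem \ref{thm:main} holds for $g=3$, and for $g=4,5$ it remains to prove that
\begin{equation}
\label{eq:goal}
P_4(F)=\QQ\lambda^2.
\end{equation}

\section{Relations on Prym varieties}
\label{sec:prym}

Let $\tC\to C$ be a connected \'etale double cover of a curve of genus $g+1$, with involution $\iota$ and Prym variety $(A,\theta)$. Let $a(x)=x-\iota x$ be the Abel--Prym map. We regard it as a map to $A\otimes\QQ$, which is enough to define $a_*$ on each weight. Let $q_k$ be the weight $k$ part of $a_*[\tC]$; it vanishes for odd $k$. For a divisor $D$ on $\tC$, let $p_k(D)$ be the weight $k$ part of $a_*D$. It depends only on the $\iota$-invariant part of $D$ for even $k$, and only on the anti-invariant part for odd $k$. For a divisor on $C$, we apply $p_k$ to its pullback. Put
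\[
\kappa=p_2(K_C).
\]

The next computation is the Prym version of Polishchuk's for Jacobians \cite{Pol}; compare also \cite{Ara}. On $\tC\times\tC$, the pullback of $\theta$ under $(x,y)\mapsto ma(x)+na(y)$ is
\[
m^2\,\mathrm{pr}_1^*a^*\theta+n^2\,\mathrm{pr}_2^*a^*\theta+mn(\Gamma_\iota-\Delta).
\]
Restricting to the diagonal gives $2a^*\theta=K_{\tC}$, so
\begin{equation}
\label{eq:first}
\theta\cdot q_k=\tfrac12p_{k-2}(K_C).
\end{equation}
Let $\beta$ be $[\tC]$ or a divisor, and let $\beta_j$ be the weight $j$ part of $a_*\beta$. Intersect the pullback above with $[\tC]\times\beta$, push forward, and compare coefficients of $m^in^j$. For even $i\ge2$ and $j\ge1$ we get
\begin{equation}
\label{eq:second}
\theta\cdot(q_i\beta_j)=(\theta\cdot q_i)\beta_j+q_i(\theta\cdot\beta_j)-2\binom{i+j-2}{i-1}\beta_{i+j-2}.
\end{equation}

\begin{lemma}
\label{lem:relations}
Let $D$ be a divisor on $\tC$.
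\begin{enumerate}
\item If $y=p_1(D)$, then $\theta\cdot(q_4y^2)=\frac12\kappa y^2-4y\,p_3(D)$.
\item If $g=4$, then $16p_4(D)=\kappa\,p_2(D)$ and $\kappa^2=0$.
\item If $g=5$, then $56p_4(K_C)=\kappa^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the theorem of the cube, intersection with $\theta$ is a differential operator of order two for the Pontryagin product. It kills zero-cycles. So
\[
\theta\cdot(q_4y^2)=2y\,\bigl(\theta\cdot(q_4y)\bigr)-y^2(\theta\cdot q_4),
\]
and we apply \eqref{eq:first} and \eqref{eq:second}.

(2) These formulas also give
\begin{equation}
\label{eq:q4p2}
\theta\cdot\bigl(q_4\,p_2(D)\bigr)=\tfrac12\kappa\,p_2(D)-8p_4(D).
\end{equation}
For $g=4$, both $q_4\,p_2(D)$ and $q_6$ vanish by \eqref{eq:range}. The first vanishing gives the first relation. The second gives $p_4(K_C)=0$, hence $\kappa^2=0$.

(3) For $g=5$ we have $q_4^2=0$ by \eqref{eq:range}. Then \eqref{eq:second} gives $q_4\kappa=40q_6$. Intersecting with $\theta$ yields $\frac12\kappa^2-8p_4(K_C)=20p_4(K_C)$.
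\end{proof}

Now let $t$ be a base point free pencil of degree four on $C$. The lifts $x_1+\dots+x_4$ of its members to $\tC$ form a curve of degree $16$ over $\PP^1$. This curve splits by parity into two halves $\tC_2$ and $\tC_3$, which we map to $A\otimes\QQ$ by $\frac12\sum a(x_i)$. For general $(\tC,C,t)$, each half is again an \'etale double cover of a tetragonal curve $(C_j,t_j)$ with Prym variety $A$. This is Donagi's tetragonal construction \cite{Don}. We put $(C_1,t_1)=(C,t)$, and write $q_k^{(j)}$ and $\kappa_j=2\theta\cdot q_4^{(j)}$ for the classes attached to $\tC_j$.

\begin{lemma}
\label{lem:triality}
The three classes $p_2(t_j)$ are equal. If $p_t$ is their common value, then
\[
\sum_{j=1}^3p_4(t_j)=\tfrac18p_t^2,\qquad
\sum_{j=1}^3q_4^{(j)}=\tfrac14q_2p_t,\qquad
\sum_{j=1}^3\kappa_j=(g-2)p_t.
\]
If $g=4$, then $\kappa_j^2=0$ for each $j$.
\end{lemma}

\begin{proof}
The two halves vary in flat families, so by specialization we may assume that the triple is very general. The weight $k$ part of the class of $\tC_j$ in $\PP^1\times A$ is
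\[
R^{(j)}_k=[\PP^1]\times p_k(t_j)+[\mathrm{pt}]\times q_k^{(j)}.
\]
Pull back to a finite cover of $\PP^1$ that splits $\tC$. There $\tC_1$ becomes the union of eight sections $\pm b_1,\dots,\pm b_4$. The curves $\tC_2$ and $\tC_3$ become the sections $\frac12(\pm b_1\pm b_2\pm b_3\pm b_4)$ with an even, respectively odd, number of minus signs. In each set of eight, the sum of the squares is $2\sum b_i^2$. The sum of all $24$ fourth powers is $3(\sum b_i^2)^2$.

Consequently $R_2=R^{(j)}_2$ is independent of $j$, and $\sum_jR_4^{(j)}=\frac18R_2^2$ for the Pontryagin product over $\PP^1$. Comparing the two components gives the equality of the $p_2(t_j)$ and the first two relations. The third follows from the second, since \eqref{eq:second} gives $\theta\cdot(q_2p_t)=(2g-4)p_t$.

Finally, our map from $\tC_j$ is anti-invariant, so it is a multiple of the Abel--Prym map of $\tC_j$. As $q_2^{(j)}=q_2$, the multiple is $\pm1$. So Lemma \ref{lem:relations} applies to each $\tC_j$.
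\end{proof}

\section{Generators from conic bundles}
\label{sec:generators}

In this section $g=4$ or $5$. In each case we use a fourfold $\ov Z=\{w^2=I\}$, a double cover of $\PP^4$ branched along a quartic, defined over a field $k_0$.

For $g=5$, take $k_0=\CC$ and let $I$ be the Igusa quartic. Then $\ov Z$ is the Coble fourfold, and we refer to \cite{CKS} for its geometry. It is singular along $15$ lines and has an action of $G=\fS_6\times\langle\tau\rangle$, where $\tau(w)=-w$. It has a small resolution $Z=\PP_S(M)$, where $S$ is the quintic del Pezzo surface and $M$ has rank three. The stabilizer of this resolution is $G_1\cong\fS_5=\Aut(S)$.

For $g=4$, let $k_0$ be the function field of the moduli space of six ordered points in $\PP^3$, and let $T$ be the blow-up of $\PP^3$ at these points. The quadrics through them contract $16$ curves and map $T$ onto the double solid branched along a Kummer quartic $I$. The group $G=W(D_6)$ acts semilinearly on this double solid, and doubly transitively on its nodes; see \cite{DO} for this Cremona action. Flop the five lines joining the sixth point to the others. Projection from that point then becomes a $\PP^1$-bundle $\PP_S(M')$ over a split quartic del Pezzo surface $S$, and the $16$ contracted curves are sections over the $16$ lines of $S$. The stabilizer of this structure is $G_1=W(D_5)$. We adjoin a fifth coordinate $z$ and regard $I$ as a cone in $\PP^4$. Then $\ov Z$ is singular along $16$ lines and has the small resolution $Z=\PP_S(M)$, with $M=M'\oplus\mathcal O_S\,z$.

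In both cases $M$ is globally generated, $c_1(M)=-K_S$, and the tautological class $\zeta$ is the pullback of the hyperplane class of $\PP^4$. The group $G_1$ acts on $\Pic(S)$ as the Weyl group, and $Z$ has twelve conjugates under $G$.

By a \emph{line in $\ov Z$} we mean a line $\ell\subset\PP^4$ together with a square root of $I|_\ell$.

\begin{lemma}
\label{lem:lines}
The variety of lines in $\ov Z$ has pure dimension four. Its components are the twelve families of lines in the fibres of the conjugates of $Z\to S$, and the families of lines in the copies of $\PP^3$ lying over the hyperplanes on which $I$ is a square.
\end{lemma}

\begin{proof}
This variety is cut out by five equations in a vector bundle of rank three over the Grassmannian of lines. So each component has dimension at least four, and gives at least a two-dimensional family of bitangents to a general hyperplane section of $I$. That section is a quartic surface with $15$ or $16$ nodes. Its bitangents form six congruences together with the lines in its $10$ or $16$ trope planes \cite{Hud,Dol}. Each of these has at most two components over it, and all of them are in our list.
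\end{proof}

Let $K$ be the function field over $k_0$ of the space of quadratic forms $Q$ on $\PP^4$. Let $Y=\{w=Q\}\subset Z_K$ be the generic member of $|2\zeta|$. Since $\Sym^2M$ is globally generated, $Y\to S$ is a smooth conic bundle threefold, with smooth discriminant $C\in|-2K_S|$ of genus $g+1$. The lines in its fibres form an \'etale double cover $\tC\to C$, whose Prym variety $A$ is the intermediate Jacobian of $Y$ \cite{Bea77}. Note that $K_C=-K_S|_C$. The map from $Y$ to the quartic $X=\{I=Q^2\}\subset\PP^4$ is a small resolution. Each singular line $\Lambda$ of $I$ contains two nodes of $X$. Their exceptional curves $E,E'$ are conjugate over a quadratic extension $L_\Lambda/K$.

The moduli point of $A$ is the generic point of $\cA_g$, and $G$ acts on $K$ over $F$. For $g=5$, the system $|2\zeta|$ is the one shown by Farkas--Verra to dominate the Prym moduli space $\cR_6$ \cite{FV}, and $G$ acts on it. For $g=4$, completing the square in $z$ makes $Y$ birational to the double cover $z^2=f$ of $T$, where $f$ is the generic anticanonical section. These six-nodal quartic double solids dominate $\cA_4$ by Clemens \cite{Cle}. Here $G$ acts on the field $k_0(f)$ of coefficients of $f$, and we extend this action to the purely transcendental extension $K/k_0(f)$.

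\begin{lemma}
\label{lem:pic}
The group $\Pic(\tC)$ is spanned by the image of $\Pic(S)$ and by one anti-invariant class $\sigma$. Hence $A(K)_\QQ=\QQ s$, where $s=p_1(\sigma)$. If $g=4$, then $s=0$.
\end{lemma}

\begin{proof}
Consider the pairs formed by a line in a fibre of $Z\to S$ and a section of $\Sym^2M$ vanishing on it. They form a vector bundle over $\PP_S(M^\vee)$. So $\Pic(\tC)$ is spanned by $\Pic(S)$ and by the class $\sigma$ of the bundle of equations of the lines. The product of the equations of two conjugate lines is the equation of the conic, so $\sigma+\iota^*\sigma=0$. For $g=4$, the coefficient of $z^2$ in the conic is a nonzero constant. So the coefficient of $z$ trivializes $\sigma$.
\end{proof}

The universal line in $Y\times\tC$, followed by $a$, defines a morphism of homological Chow motives $h(Y)\to h_1(A)\otimes\mathbb L$, where $\mathbb L$ is the Lefschetz motive. It is split surjective, because the universal line composed with its transpose acts as $\iota-1$ on the Jacobian of $\tC$. As $h_k(A)=\Sym^kh_1(A)$ \cite{Kun94}, we obtain surjections
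\[
\Phi_k:\CH_{k+d}(Y^k)\longrightarrow P_{k,d}(K).
\]
They are $\fS_k$-invariant and take exterior products to Pontryagin products. The same holds over any extension of $K$.

For a singular line $\Lambda$, put
\[
y_\Lambda=\tfrac12\Phi_1(E-E')\in A(L_\Lambda)_\QQ,\qquad \varepsilon_\Lambda=y_\Lambda^2\in W(K).
\]
On homologically trivial cycles, $\Phi_1$ is a fixed multiple of the Abel--Jacobi map. The cycle $E-E'$ is homologically trivial. Up to sign, its pullback to the blow-up of the nodes of $X$ is $r\pm r'$, where $r,r'$ are the differences of the rulings on the two exceptional quadrics. Only one choice of sign gives a homologically trivial cycle. This description does not involve the small resolution, so \emph{$G$ permutes the classes $\varepsilon_\Lambda$ as it permutes the lines $\Lambda$}. Similarly, $G$ fixes $s^2$: for $g=5$ it acts on the homologically trivial one-cycles of this blow-up, and so acts on $A(K)_\QQ=\QQ s$ by signs.

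Call an element of $P_k(K)$ \emph{decomposable} if it is a sum of products of classes over $K$ of smaller positive weight. Let $\cD\subset P_4(K)$ be the space of decomposable classes.

\begin{proposition}
\label{prop:generators}
With the notation above, the following hold.
\begin{enumerate}
\item $W(K)$ is spanned by $p_2(\Pic S)$, the classes $\varepsilon_\Lambda$, and $s^2$.
\item $P_3(K)=sP_2(K)+\QQ\,p_3(\sigma)$.
\item $P_4(K)$ is spanned by $\cD$ and the $G$-conjugates of $q_4$, of $p_4(\Pic S)$, and of the classes $\theta\cdot(q_4\varepsilon_\Lambda)$.
\item Some combination of the $G$-conjugates of $q_4$, with nonnegative coefficients not all zero, lies in $\cD$.
\item If $g=4$, then $\sum_\Lambda\varepsilon_\Lambda\in\QQ\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: points imposing independent conditions.}
Remove from $Z$ the fibres over finitely many closed points of $\ov Z$. We can do this so that, in the remaining open set $Z^\circ$, the exceptional locus is a disjoint union of trivial $\PP^1$-bundles over open subsets of the singular lines. Note that $Y\subset Z^\circ_K$. Let $Z_j$ be the $j$-fold fibre power of $Z^\circ$ over $\ov Z$. It is the union of the diagonal and of the fibre powers of these bundles. Hence $\CH(Z_j)\otimes\CH(Z')\to\CH(Z_j\times Z')$ is onto for every $Z'$. Indeed, this property holds for $Z$ and for products of projective lines, and it passes to open subsets and finite unions.

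For $k\le4$, stratify $Y^k$ according to which points have the same image in $\PP^4$. For $k=4$, make a separate stratum of the locus $N$ where the four images are distinct and collinear. At most four distinct points of $\PP^4$ impose independent conditions on quadrics, unless they are four collinear points. So every stratum other than $N$ is the generic fibre, over the space of forms $Q$, of an affine bundle over an open subset of a product of schemes $Z_j$.

By localization, $\CH(Y^k)$ is spanned by closures of cycles on $N$ and by exterior products of cycles supported on the fibre powers $Y\times_X\dots\times_XY\subset Y^j$. For cycles supported where two images coincide, the exterior products suffice.

Since $\Phi_j$ kills cycles of dimension less than $j$, only two kinds of factors matter. The first is $E^j+E'^j$. Its image is $(b+y_\Lambda)^j+(b-y_\Lambda)^j$ with $b\in\QQ s$, a polynomial in $s$ and $\varepsilon_\Lambda$. The second is a cycle on the small diagonal. Lines in different fibres are disjoint, so its image in $\tC^j$ is supported on the curves $\{(\iota^{e_1}x,\dots,\iota^{e_j}x)\}$. Its image under $\Phi_j$ is therefore a multiple of $q_j$ or a class $p_j(D)$. For $j=4$ it is zero, as $\dim Y=3$. With Lemma \ref{lem:pic}, this proves (1) and (2). It also shows that $\Phi_4$ induces a surjection
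\[
\ov\Phi:\CH(N)\longrightarrow P_4(K)/\cD.
\]

The field $L_\Lambda$ is the function field of the space of forms $Q$ vanishing at the generic point of $\Lambda$. For this system, the only points of $Z$ imposing no condition are those of $E$. So the same argument with $k=1$ gives
\begin{equation}
\label{eq:MW}
A(L_\Lambda)_\QQ=\QQ s+\QQ y_\Lambda.
\end{equation}

\emph{Step 2: collinear points on a line not in $X$.}
Let $N_1\subset N$ be the locus where the line lies in $X$, and let $N_0=N\setminus N_1$. Then $N_0$ is an $\fS_4$-torsor over an open subset of the Grassmannian. A line in $\ov Z$ imposes three conditions on $Q$. So the lines of $X$ form a curve by Lemma \ref{lem:lines}, and $\dim N_1=5$.

Let $H$ be the variety of quadruples of distinct collinear points. It is smooth of codimension six in $(\PP^4)^4$, and $N$ is its preimage in $Y^4$. Hence $N$ has pure dimension six, and $N_0$ is dense. If $\gamma\in\CH(H)$, then $\gamma\cap[N]$ agrees, where the four images are distinct, with the pullback of a class on $(\PP^4)^4$. Therefore
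\begin{equation}
\label{eq:ambient}
\ov\Phi(\gamma\cap[N])=0.
\end{equation}
Schubert classes span $\CH(N_0)^{\fS_4}$. It follows that $\ov\Phi$ maps $\CH(N_1)$ onto $P_4(K)/\cD$.

\emph{Step 3: lines of $X$ avoiding the nodes.}
Let $B$ be a component of the normalization of the curve of lines of $X$. The proper transforms of the lines extend to a flat family of curves in $Y$ over $B$. Applying $\Phi_1$ gives a map $\psi:B\to A\otimes\QQ$. We have $\psi=b+\psi_0$, where $b\in\QQ s$ and $\psi_0$ is of one of two types, by Lemma \ref{lem:lines}.

Either $B$ is one of the twelve conjugates $\tC^{(i)}$ of $\tC$. Sums of conjugate lines are fibres over a rational surface, so $\psi+\psi\circ\iota$ is constant. Hence $\psi_0=c_ia_i$, where $a_i$ is the Abel--Prym map and $c_i\in\QQ$. For $\tC$ itself, $c_i\neq0$. Or $B$ parametrizes rulings of a smooth quadric surface. Then $\psi_0$ takes at most two values $\pm v$, and $v^2$ is defined over $K$.

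Over the lines avoiding the nodes, $N_1$ is covered by open subsets of $(\PP^1)^4$-bundles over the curves $B$. Their Chow groups are spanned by the fundamental class, the fibres, and multiples of the classes $\zeta_j$ pulled back from the four factors. For any cycle $\gamma$ on $Y^4$, the product $2\zeta_1\cdot\gamma$ is obtained by pushing $\gamma$ to $Z\times Y^3$ and pulling back. It is thus a sum of exterior products, and its image is decomposable. Modulo $\cD$, the fundamental class and the sum of the fibres over a divisor $D$ have images
\begin{equation}
\label{eq:fundamental}
24\,c_i^4\,q_4^{(i)}\qquad\text{and}\qquad24\,c_i^4\,p_4^{(i)}(D)
\end{equation}
for the first type, and zero for the second. Here the superscript refers to $\tC^{(i)}$. By Lemma \ref{lem:pic}, these classes are among those listed in (3).

\emph{Step 4: lines of $X$ through a node.}
There are finitely many such lines, as none of the families above sweeps out a cone. Each contains only one node, because the lines in $\ov Z$ through two singular points depend on at most two parameters.

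Let $\ell$ be the proper transform of such a line, let $x\in B$ be a point parametrizing it, and let $E$ be the exceptional curve it meets. Then $\Phi_1(\ell)=\psi(x)-m\Phi_1(E)$ for some integer $m$. Up to permutation, the four-dimensional cycles on this part of $N_1$ are the traces to $K$ of $\ell^4$ and $E\times\ell^3$. Write $L=L_\Lambda$ and $y=y_\Lambda$. Expanding their images gives combinations of classes
\[
\Tr_{L/K}\bigl(u_1\cdots u_{4-j}\,\psi_j(D)\bigr),\qquad u_1,\dots,u_{4-j}\in A(L)_\QQ,
\]
where $D$ is a divisor on $B_L$ and $\psi_j(D)$ is the weight $j$ part of $\psi_{0*}D$.

The terms with $j=4$ occur in Step 3. By \eqref{eq:MW}, and since $s$ and $y^2$ are defined over $K$, the other terms are decomposable except possibly for $\Tr_{L/K}(y\,\psi_3(D))$. For rulings, $\psi_3(D)=v^2\psi_1(D)/6$, so this term is decomposable too. For $\tC^{(i)}$, the class $p_3^{(i)}(D)$ is a linear function of $p_1^{(i)}(D)\in\QQ s+\QQ y$. The summand $\QQ s$ contributes zero to the trace, so we may assume $p_1^{(i)}(D)=y$. By Lemma \ref{lem:relations}(1), our term is then a multiple of $\theta\cdot(q_4^{(i)}\varepsilon_\Lambda)$ modulo $\cD$. This proves (3).

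\emph{Step 5: two relations.}
On $N$, divide the restriction of $I-Q^2$ to the line by the equation of the four points. This gives a section of a line bundle pulled back from $H$, which vanishes exactly on $N_1$. Its divisor is a positive combination of the five-dimensional components of $N_1$. Now (4) follows from \eqref{eq:ambient} and \eqref{eq:fundamental}.

Finally let $g=4$. The pullback to $Y^2$ of the diagonal of $\PP^4$ is a sum of exterior products. So $\Phi_2$ kills it, as $s=0$. This pullback is also the sum of a cycle on $\Delta_Y$ and a positive combination of the surfaces $E\times E$, since these are components of $Y\times_{\PP^4}Y$ of the expected dimension. Thus a positive combination of the $\varepsilon_\Lambda$ lies in $p_2(\Pic S)$. Averaging over $G_1$ gives (5).
\end{proof}

\section{Proof of the Franchetta property}
\label{sec:proof}

We keep the notation of Section \ref{sec:generators} and write $W=W(K)$.

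\begin{proposition}
\label{prop:four}
Equality \eqref{eq:goal} holds for $g=4$.
\end{proposition}

\begin{proof}
Let $\av$ be the average over $G=W(D_6)$. The main point is that the invariant bilinear map $b(u,v)=\av(uv)$ vanishes on $W$.

Index the classes $\varepsilon_\Lambda$ by the lines $e$ of $S$, and let $U\subset W$ be the span of their differences. By double transitivity, $U$ is zero or absolutely irreducible of dimension $15$. In the latter case it splits under $G_1$ into irreducible summands $U_5\oplus U_{10}$, of dimensions $5$ and $10$. By Proposition \ref{prop:generators}(1) and (5), the $G_1$-module $W/U$ is a quotient of $\Pic(S)=\QQ K_S\oplus K_S^\perp$.

If $K_S^\perp$ maps to zero, then $W/U$ is spanned by $\kappa$. Otherwise the normal subgroup $(\ZZ/2)^5\subset G$ acts nontrivially on $W/U$. Every orbit of nontrivial characters of this subgroup has at least six elements. So $W/U$ is absolutely irreducible of dimension six, and $\kappa$ has nonzero image in it.

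In either case, write $W=U\oplus U'$ as a $G$-module. Then $\kappa\in U'$, because $U$ has no $G_1$-invariants. Moreover $U'$ is zero, or absolutely irreducible and generated by $\kappa$. By Schur's lemma $b(U,U')=0$, and on each summand $b$ is a positive definite form multiplied by a fixed class. Since $\kappa^2=0$, we get $b|_{U'}=0$.

Suppose $U\neq0$. Write $b|_U=\langle\,,\rangle\,\nu$, where $\nu\in P_4(K)$ and the $U$-component of $\varepsilon_e$ has square norm $15$. Its components $\varepsilon_{e,5}$ and $\varepsilon_{e,10}$ then have square norms $5$ and $10$. By $G_1$-equivariance, the $U$-component of $p_2(e)$ is $\mu\,\varepsilon_{e,5}$ for a constant $\mu$. We show that $\nu=0$.

The exceptional curve $E$ is a section of the conic bundle over $e$, and $e\cdot C=2$. Let $x,x'\in A(\ov K)_\QQ$ be the Abel--Prym images of the two lines that $E$ meets. The involution $z\mapsto-z$ of $z^2=f$ exchanges $E$ and $E'$ and induces $\iota$. Hence
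\[
\varepsilon_e=(x+x')^2,\qquad p_2(e)=x^2+x'^2,\qquad 12p_4(e)=x^4+x'^4.
\]
Lemma \ref{lem:relations}(2) now gives
\[
(\varepsilon_e-p_2(e))^2=2p_2(e)^2-\tfrac32\kappa\,p_2(e).
\]
If $\mu=0$, averaging this identity gives $15\nu=0$.

If $\mu\ne0$, choose two meeting lines $e,e'$, and let $t$ be the pencil cut on $C$ by $|e+e'|$. The exceptional curves over $e$ and $e'$ single out four lifts of the member $(e+e')|_C$. These have the same parity and form a Galois stable set. So both halves of the tetragonal construction are defined over $K$, and $\kappa_2,\kappa_3\in W$. By Lemma \ref{lem:triality}, $\kappa_2+\kappa_3=2p_t-\kappa$. Its $U$-component is $2\mu(\varepsilon_{e,5}+\varepsilon_{e',5})$, which is nonzero because $e+e'$ is not proportional to $K_S$. So some $\kappa_j$ has nonzero $U$-component. As $\kappa_j^2=0$, again $\nu=0$. Thus $b=0$.

Since $s=0$, we have $\cD=\QQ\lambda^2+\lambda W+WW$, and so $\av(\cD)\subset\QQ\lambda^2+\lambda W$. By Proposition \ref{prop:generators}(4), $\av(q_4)$ lies in the same space. By Lemma \ref{lem:relations}(2), $p_4(\Pic S)\subset WW$, and $q_4\varepsilon_e=0$ by \eqref{eq:range}. Any $\alpha\in P_4(F)$ equals its average. So Proposition \ref{prop:generators}(3) gives $\alpha=c\lambda^2+\lambda w$, with $c\in\QQ$ and $w\in W$. By \eqref{eq:sl2}, $w$ lies in $W(F)$. Proposition \ref{prop:two} gives $w=0$.
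\end{proof}

For $g=5$ we need a larger group. The Prym map $\cR_6\to\cA_5$ has degree $27$ \cite{DS}. By \cite[Theorem 4.2]{Don}, its Galois group is $W(E_6)$, and the tetragonal construction gives a general fibre the incidence structure of the $27$ lines on a cubic surface. The tetragonal triples correspond to the tritangent planes.

\begin{lemma}
\label{lem:galois}
For $g=5$, the extension $K/F$ is the Galois closure of $\CC(\cR_6)/F$.
\end{lemma}

\begin{proof}
The members of $|2\zeta|$ correspond to the divisors of bidegree $(2,2)$ in $\PP^2\times\PP^2$ that are singular at four fixed general points \cite{FV,CKS}. For the first projection, a general such divisor has as discriminant a four-nodal sextic with an \'etale double cover. This cover determines the divisor up to an automorphism of the second factor \cite[Chapter VI]{Bea77}. The four singular points force that automorphism to be the identity.

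Let $F_1\subset K$ be the function field of the space of curves $C\in|-2K_S|$ with an \'etale double cover. A general curve of genus six lies on a unique quintic del Pezzo surface, so $F_1/\CC(\cR_6)$ is Galois with group $\fS_5$. To descend the cover from $C$ to the sextic, one chooses one of two gluings at each node. So $K$ is contained in a compositum of four extensions of $F_1$ of degree at most two. The action of $\fS_5$ lifts to $K$. Hence $K/\CC(\cR_6)$ is Galois, of degree dividing $16\cdot120=1920$.

The group $G$ has order $1440$ and acts faithfully on $K$ over $F$. As $1440$ does not divide $1920$, the fixed field of $\Aut(K/F)$ is a proper subfield of $\CC(\cR_6)$. It equals $F$, because $W(E_6)$ acts primitively on the $27$ lines. So $K/F$ is Galois, of degree at most $27\cdot1920=|W(E_6)|$. The lemma follows.
\end{proof}

\begin{proposition}
\label{prop:five}
Equality \eqref{eq:goal} holds for $g=5$.
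\end{proposition}

\begin{proof}
Let $\av$ be the average over $\Gamma=\Aut(K/F)\cong W(E_6)$. By Proposition \ref{prop:two}, $W^\Gamma=0$. Index the $27$ Prym curves by $i$ and the $45$ tetragonal triples by $t$. The five conic classes span $\Pic(S)$ and have sum $-2K_S$. They cut out the five pencils of degree four on $C$. Together with Lemma \ref{lem:triality}, this gives
\begin{equation}
\label{eq:incidence}
\sum_{t\ni i}p_t=2\kappa_i,\qquad\sum_{i\in t}\kappa_i=3p_t.
\end{equation}
So the span $V$ of the $\kappa_i$ is a $\Gamma$-submodule of $W$ containing $p_2(\Pic S)$.

We claim that $V=W$. By Proposition \ref{prop:generators}(1), $W/V$ is spanned by $s^2$ and the $\varepsilon_\Lambda$. All of these are fixed by $\tau\neq1$. Every nontrivial normal subgroup of $\Gamma$ contains the simple subgroup $\Gamma'$ of index two. So $\Gamma'$ acts trivially on $W/V$. Also $G\not\subset\Gamma'$, since $\Gamma'$ has no subgroup of index $18$. Each of our generators is fixed by a subgroup of $G$ of index $1$ or $15$. A subgroup of odd index in $G$ cannot lie in $\Gamma'$. Thus $\Gamma$ acts trivially on $W/V$, and $W^\Gamma=0$ proves the claim.

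The permutation representation on the $27$ lines is a sum of absolutely irreducible representations of dimensions $1$, $6$ and $20$. The incidence operator, which sends a line to the sum of the ten lines meeting it, acts on them by $10$, $-5$ and $1$. By \eqref{eq:incidence}, the sum of the $\kappa_j$ over the lines meeting $i$ equals $\kappa_i$. So $W$ is a quotient of the representation of dimension $20$. Therefore $\av(WW)$ is spanned by
\[
\nu=\av(\kappa^2).
\]

We compute $\av(p_4(t))$ in two ways. The group $\Gamma$ is transitive on incident pairs $(i,t)$. So \eqref{eq:incidence} gives, for $i\in t$,
\[
\av(p_t^2)=\av(\kappa_ip_t)=\tfrac25\nu.
\]
By Lemma \ref{lem:triality}, it follows that $\av(p_4(t))=\nu/60$. On the other hand, the five pencils on $C$ have sum $2K_C$, so Lemma \ref{lem:relations}(3) gives
\[
\av(p_4(t))=\tfrac25\av(p_4(K_C))=\nu/140.
\]
Hence $\nu=0$. We conclude that $\av$ kills $WW$ and $p_4(\Pic S)$.

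Next put $z_i=q_4^{(i)}-\frac1{12}q_2\kappa_i$. By Lemma \ref{lem:triality} and \eqref{eq:incidence}, we have $\sum_{i\in t}z_i=0$ for every $t$. So the sum of the $z_j$ over the lines meeting $i$ is $-5z_i$, and the $z_i$ span a quotient of the representation of dimension $6$. By Schur's lemma, $\av(z_i)=0$ and $\av(z_iW)=0$. Since $q_2$ is a multiple of $\lambda$, it follows that
\[
\av(q_4)=0,\qquad\av(q_4W)=0.
\]

By Proposition \ref{prop:generators}(2), $\cD$ is spanned by $\lambda^2$, $\lambda W$, $WW$ and $s\,p_3(\sigma)$. By Lemma \ref{lem:relations}(1), the last class lies in $WW+\theta\cdot(q_4W)$. So every generator in Proposition \ref{prop:generators}(3) has its average in $\QQ\lambda^2$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Section \ref{sec:two} proves the theorem for $g=3$ and reduces the cases $g=4,5$ to \eqref{eq:goal}. These cases are Propositions \ref{prop:four} and \ref{prop:five}.
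\end{proof}

\end{document}
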